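\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newcommand{\Sph}{\mathbf{S}}
\newcommand{\F}{\mathbf{F}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\G}{\mathbf{G}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\BP}{\mathrm{BP}}
\newcommand{\TMF}{\mathrm{TMF}}
\newcommand{\tmf}{\mathrm{tmf}}
\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\J}{\mathrm{J}}
\renewcommand{\j}{\mathrm{j}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\Bock}{\mathsf{B}}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ueq}{\overset{\circ}{=}}

\numberwithin{equation}{section}
\newtheorem{theoremalph}{Theorem}
\renewcommand{\thetheoremalph}{\Alph{theoremalph}}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{question}[equation]{Question}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

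\begin{document}
\title{New $v_2$-periodic families detected by the\\ height 2 image-of-$J$ spectrum at the prime 3}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We compute the image of the homotopy groups of the $E(2)$-local sphere in those of the height $2$ image-of-$J$ spectrum at the prime $3$, in all degrees at least $22$. It contains infinitely many periodic families that are absent from the Hurewicz image described by Carrick--Davies and Wan. These families already appear on the Adams--Novikov $2$-line of the sphere. This exposes a gap in the existing upper bound for the Hurewicz image, and we give a corrected bound. We also lengthen two families of nonzero products in the stable stems as far as height $2$ methods allow.
\end{abstract}

\tableofcontents

\section{Introduction}
Let $\j^2$ be the height $2$ connective image-of-$J$ spectrum at the prime $3$, built from the fibre of $\psi^2-1$ on $\tmf$, and let $\J^2$ be the fibre of $\psi^2-1$ on $\TMF$. These two spectra have the same Hurewicz image. Carrick and Davies describe it in \cite[Th.A]{CD} up to one ambiguous family, and Wan \cite{Wan} has since shown that this family lies in the image.

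The spectrum $\J^2$ is $E(2)$-local, so its unit factors as
\[\Sph\longrightarrow L_2\Sph\longrightarrow \J^2.\]
We compute the image of the second map on homotopy groups, with no ambiguous classes, and find that it is larger than the list of Carrick--Davies and Wan. The additional classes come from the divided $\be$-elements with the largest possible denominators.

\subsection*{Motivation}
By \cite{CD,Wan}, every class of filtration at least $2$ in $\pi_d\J^2$, $d\ge22$, comes from the sphere, with the possible exception of the generators
\[\partial(\al\Delta^k)\in\pi_{24k+2}\J^2\simeq\F_3,\qquad 24k+2\equiv 2,98 \bmod 144.\]
According to \cite[Pr.3.34]{CD}, none of these is in the Hurewicz image. The argument given there is that the Adams--Novikov $2$-line of the sphere maps to zero in these degrees. We will see that it does not. The first counterexample is $\be_{18/11}$ in the $242$-stem. It is therefore necessary to determine exactly what $\J^2$ sees in these degrees.

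\subsection*{Main results}
Put $a_0=1$ and $a_n=3^n+3^{n-1}-1$ for $n\ge1$. Throughout, $s$ is a positive integer prime to $3$, unless it occurs in a subscript such as $1+9s$. For $n\ge2$ put
\[\kappa(n,s)=2\cdot3^{n-2}(3s-1).\]
This number determines $n$ and $s$, and it is congruent to $0$ or $4$ modulo $6$.

\begin{theoremalph}\label{A}
In stems congruent to $2$ modulo $24$, the map from the Adams--Novikov $2$-line of $\Sph$ to the $E_2$-page for $\J^2$ is given on the Miller--Ravenel--Wilson basis, up to sign, by
\begin{align*}
\be_s&\longmapsto\partial(\al\Delta^{(2s-1)/3}) && (s\equiv2\bmod 3),\\
\be_{s3^n/a_n}&\longmapsto\partial(\al\Delta^{\kappa(n,s)}) && (n\ge2,\ s\ge2).
\end{align*}
These images are nonzero. All other basis elements in these stems map to zero.
\end{theoremalph}

For $s\equiv2,5$ modulo $9$, the first line recovers \cite[Prs.3.7 \& 3.25]{CD} by a different argument. The second line gives the new classes. They survive after localisation.

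\begin{theoremalph}\label{B}
Let $d\ge22$.
\begin{enumerate}
\item If $d\not\equiv2,98$ modulo $144$, then $\pi_dL_2\Sph$ and $\pi_d\Sph$ have the same image in $\pi_d\J^2$.
\item If $d=24k+2\equiv2,98$ modulo $144$, then $\pi_dL_2\Sph\to\pi_d\J^2\simeq\F_3$ is surjective when $k=\kappa(n,s)$ for some $n\ge2$ and $s\ge1$, and is zero otherwise.
\end{enumerate}
\end{theoremalph}

Thus each $n\ge2$ contributes two new families of period $16\cdot3^{n+1}$, and the $E(2)$-local Hurewicz image is not $144$-periodic. The homotopy classes we use are supplied by the computation of $\pi_*L_{K(2)}\Sph/3$ due to Shimomura \cite{Shi} and Henn--Karamanov--Mahowald \cite{HKM}. Our contribution is to determine their images in $\J^2$ and to prove the matching upper bound.

For the sphere itself, we obtain the following replacement for \cite[Pr.3.34]{CD}.

\begin{theoremalph}\label{C}
Let $d=24k+2\equiv2,98$ modulo $144$, with $k>0$.
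\begin{enumerate}
\item The generator of $\pi_d\j^2$ lies in the Hurewicz image if and only if $k=\kappa(n,s)$ with $n,s\ge2$ and some class on the $2$-line with nonzero coefficient on $\be_{s3^n/a_n}$ is a permanent cycle.
\item Suppose that $\pi_*L_{T(2)}V\to\pi_*L_{K(2)}V$ is surjective for all $V=\Sph/(3,v_1^j)$. Then for every $n\ge2$, the condition in (1) holds for infinitely many $s$.
\end{enumerate}
\end{theoremalph}

\textbf{We do not decide whether these classes survive in the sphere.} The Hurewicz image of $\j^2$ is therefore undetermined in precisely the degrees $24\kappa(n,s)+2$ with $n,s\ge2$, the first of which are $242$, $530$, $674$ and $722$. We neither prove nor disprove the statement of \cite[Th.A]{CD} in these degrees. By part (2), a proof of that statement would imply the failure of the height $2$ telescope conjecture at the prime $3$, a result known through \cite{BHLS}.

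The vanishing part of Theorem~\ref{A} also detects products which are zero in $\j^2$. Let $b_1,b_2,\dots$ be any classes of the form $\be_{1+9s}$ or $\be_{6+9s/3}$ with $s\ge0$. Let $\xi\in\pi_{9+72m}\Sph$ be any class detected by $\j^2$, for example a class $x_{81}^{(t)}$ of \cite{CD} or a member of Wan's family.

\begin{theoremalph}\label{D}
Let $\mu\in\pi_d\Sph$ be one of the products
\[\xi\,b_1b_2b_3b_4,\qquad\qquad \al_1\be_{2+9t}\,b_1b_2,\]
so that $d\equiv49$ modulo $72$.
\begin{enumerate}
\item If $d\equiv49$ modulo $144$, then $\mu\neq0$.
\item If $d\equiv121$ modulo $144$, then $\mu$ vanishes $K(2)$-locally.
\item In both cases, $\mu b_5$ vanishes $K(2)$-locally.
\end{enumerate}
\end{theoremalph}

These products have one more factor than the corresponding ones in \cite[Th.B]{CD}. Davies \cite{Dav} also obtains longer products by comparing with the spectral sequence for $\J^2$, and that idea is his. We have not been able to consult \cite{Dav} in full, so in part (1) we claim novelty only for products involving Wan's classes.

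\subsection*{Outline}
In \S\ref{sec:E2} we study the $E_2$-page for $\J^2$ and prove the Bockstein formula on which everything else rests (Proposition~\ref{key}). In \S\ref{sec:detect} we prove Theorems~\ref{A}, \ref{B} and~\ref{C}. In \S\ref{sec:products} we prove Theorem~\ref{D}.

\subsection*{Notation}
The sphere is $3$-local and $\TMF$ is $3$-complete. We write $h$ for the unit of $\J^2$, and $\rho\colon\J^2\to\TMF$ and $\partial\colon\TMF[-1]\to\J^2$ for the maps in its defining fibre sequence. Reduction modulo $3$ is written $q_0(x)=\overline{x}$. The boundary maps for multiplication by $3$ and by $v_1^j$ are $\partial_0$ and $\partial_{1^j}$, and $\ueq$ means equality up to a unit.

For a $\BP_*\BP$-comodule $M$, or a complex of such, $H^{f,t}(M)=\Ext^{f,t}(\BP_*,M)$. We grade $\BP$-synthetic spectra \cite{Pst} by stem and filtration, so $\tau$ has degree $(0,-1)$. The synthetic unit is $\one$.

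\section{The height 2 image-of-\texorpdfstring{$J$}{J} spectrum modulo 3}\label{sec:E2}

\subsection{The \texorpdfstring{$E_2$}{E2}-page}
Let $\J^2_\BP$ be the equaliser of $\psi^2$ and the identity on $\nu\TMF$, as in \cite[Df.2.15]{CD}. Put $N=\BP_*\TMF$, and let $\cJ$ be the complex of comodules
\[N\xrightarrow{\ \psi^2-1\ }N\]
in cohomological degrees $0$ and $1$. Identifying modules over the cofibre of $\tau$ with complexes of comodules \cite{Pst} gives $\pi_{t-f,f}(\J^2_\BP/\tau)=H^{f,t}(\cJ)$. These groups are computed by a mapping cone of cobar complexes, which is a differential graded module over the cobar complex of $\BP_*$.

We use the following standard facts; see \cite{Bau} and \cite[Th.2.1]{CD}.
\begin{itemize}
\item The sequence $(3,v_1)$ is regular on $N$, and $v_2$ acts invertibly on $N/(3,v_1)$.
\item $H^0(N)$ is the $3$-completed ring of modular forms, and $\psi^2$ acts on $H^{0,2w}(N)$ by $2^w$. Moreover, $H^0(N/3)=\F_3[v_1,\Delta^{\pm1}]$ and $\overline{c_4}=v_1^2$.
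\item $H^{>0}(N)$ has an $\F_3$-basis consisting of the monomials $\al^\epsilon\be^l\Delta^k$ of positive filtration, with $\epsilon\in\{0,1\}$, $l\ge0$ and $k\in\Z$. Here $\al\in H^{1,4}$ and $\be\in H^{2,12}$ are the images of $\al_1$ and $\be_1$, and $\Delta\in H^{0,24}$.
\item The torsion in $\pi_*\TMF$ is a copy of $\F_3$ in each of the degrees $3$, $10$, $13$, $20$, $27$, $30$, $37$ and $40$ modulo $72$, and it is fixed by $\psi^2$. Modulo torsion, $\pi_*\TMF$ lies in degrees divisible by $4$. The class in degree $27$ is detected by $\al\Delta$, and its product with $\al$ is $\pm\be^3$.
\end{itemize}
In particular, $\psi^2$ is the identity on $H^0(N/3)$ and on $H^{>0}(N)$. Hence $H^0(\cJ/3)=H^0(N/3)$, and $\partial$ is injective on both $H^0(N/3)$ and $H^{>0}(N)$. We also see that $H^{*,t}(\cJ)=0$ unless $4\mid t$, and that
\begin{equation}\label{sparse}
H^{2,24k+4}(\cJ)=\F_3\{\partial(\al\Delta^k)\},\qquad H^{f,t}(\cJ)=0\ \text{ for } f\ge2,\ t\equiv8\bmod12.
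\end{equation}

\begin{lemma}\label{Hone}
Multiplication by $v_1$ is zero on $H^1(N/3)$, and $H^{1,24k+4}(N/3)=\F_3\{\overline{\al\Delta^k}\}$. The classes $v_2^l[t_1]$ and $v_2^l[t_1^3]$ are nonzero in $H^1(N/(3,v_1))$ for all $l\in\Z$.
\end{lemma}

\begin{proof}
The group $H^1(N/3)$ is an extension of $H^2(N)$ by $H^1(N)$, which lie in internal degrees $12$ and $4$ modulo $24$, respectively. As $v_1$ has degree $4$, this proves the first sentence. It follows that $H^1(N/3)$ injects into $H^1(N/(3,v_1))$. Up to sign, $[t_1]$ is the image of $\overline\al\ne0$. The class $[t_1^3]$ is the image of $\partial_1(v_2)$, which is nonzero because $\partial_0\partial_1(v_2)\ueq\be$. Finally, $v_2$ is invertible.
\end{proof}

The next statement shows that, for $v_1$-power torsion classes, detection in $\J^2$ is decided by detection in $\TMF/3$. The correction term in its proof is the analogue of the difference between the classes $\al(\G_2)$ and $\al(\G_2^1)$ in \cite{HKM}.

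\begin{prop}\label{key}
Let $z\in H^{1,24k+4}(\cJ/3)$ be $v_1$-power torsion. If $\rho(z)=0$, then $z=0$. If $\rho(z)\ne0$, then $\partial_0(z)\ueq\partial(\al\Delta^k)$.
\end{prop}

\begin{proof}
The kernel of $\rho$ on $H^1(\cJ/3)$ is $\partial H^0(N/3)\simeq\F_3[v_1,\Delta^{\pm1}]$, which has no $v_1$-torsion. This proves the first claim. By Lemma~\ref{Hone}, the $v_1$-power torsion in our bidegree then has dimension at most one. It is thus enough to exhibit one $v_1$-torsion class $z$ with $\partial_0(z)\ueq\partial(\al\Delta^k)$.

Write $\Bock=q_0\partial_0$ for the Bockstein on $H^*(\cJ/3)$. If $g\in H^{0,2w}(N)$ with $w$ even, the differential in the mapping cone gives
\[\Bock(\overline g)=\pm\tfrac{2^w-1}{3}\,\partial(\overline g).\]
Now $2^{12k}\equiv1$ and $2^{12k+4}\equiv7$ modulo $9$. Taking $g=\Delta^k$ and $g=c_4\Delta^k$, we obtain
\[\Bock(\Delta^k)=0,\qquad \Bock(v_1^2\Delta^k)=\pm\partial(v_1^2\Delta^k).\]
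By the first equation and the Leibniz rule,
\[\Bock(v_1^2\Delta^k)=2v_1\Bock(v_1)\Delta^k=2v_1\Bock(v_1\Delta^k).\]
So there is a sign $\varepsilon$ such that $v_1$ annihilates
\[z=\Bock(v_1\Delta^k)+\varepsilon\,\partial(v_1\Delta^k).\]
Since $\partial_0\Bock=0$, and $\partial_0$ commutes with $\partial$ up to sign, we conclude that
\[\partial_0(z)\ueq\partial\,\partial_0(v_1\Delta^k)\ueq\partial(\al\Delta^k).\qedhere\]
\end{proof}

\subsection{Leading terms}
For a synthetic spectrum $X$ there is an exact sequence
\begin{equation}\label{tau}
\pi_{d+1,f-2}X/\tau\longrightarrow\pi_{d,f}X\xrightarrow{\ \tau\ }\pi_{d,f-1}X\longrightarrow\pi_{d,f-1}X/\tau.
\end{equation}
Suppose that $\pi_{d,f}X/\tau=0$ unless $f\ge0$ and $4\mid d+f$. This holds for $\one$, $\nu\TMF$ and $\J^2_\BP$, and for their quotients by $3^i$ and $(3^i,v_1^j)$. Let $f_0\in\{0,1,2,3\}$ satisfy $4\mid d+f_0$. By (\ref{tau}), the map $\pi_{d,f_0}X\to\pi_d\tau^{-1}X$ is an isomorphism. We call the preimage of a homotopy class its \emph{canonical lift}, and the reduction of this lift modulo $\tau$ its \emph{leading term}. The leading term may be zero. Both are natural in $X$.

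\begin{lemma}\label{leading}
For $k\not\equiv2$ modulo $3$, leading terms give isomorphisms
\[\pi_{24k+3}\TMF/3\simeq H^{1,24k+4}(N/3),\qquad \pi_{24k+2}\J^2\simeq H^{2,24k+4}(\cJ).\]
\end{lemma}

\begin{proof}
We have $\pi_{24k+2}\TMF=0$, and $\pi_{24k+3}\TMF\simeq\F_3$ is generated by a class with leading term $\al\Delta^k$. The two homotopy groups in question are generated by the images of this class under $q_0$ and $\partial$. Now apply Lemma~\ref{Hone} and (\ref{sparse}).
\end{proof}

\section{Detection and nondetection statements}\label{sec:detect}

\subsection{The 2-line}
We recall three results of Miller--Ravenel--Wilson \cite{MRW}. First, there are elements $x_n\in v_2^{-1}\BP_*$, congruent to $v_2^{3^n}$ modulo $(3,v_1)$ and invariant modulo $(3,v_1^{a_n})$, which satisfy
\begin{equation}\label{dx}
\eta_R(x_n)-x_n\ \ueq\ \begin{cases}v_1t_1^3&n=0,\\ v_1^{a_n}v_2^{2\cdot3^{n-1}}t_1&n\ge2,\end{cases}
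\qquad\bmod(3,v_1^{a_n+1});
\end{equation}
see \cite[Pr.5.4]{MRW}. Second, let $M^2=v_2^{-1}\BP_*/(3^\infty,v_1^\infty)$. In positive degrees, $H^0(M^2)$ is a direct sum of cyclic groups generated by certain elements $x_n^s/3^{i+1}v_1^j$ of degree $16s3^n-4j$, with $3^i\mid j$ and $j\le a_{n-i}$ \cite[Th.6.1]{MRW}. Third, the $2$-line of the sphere is the direct sum of the cyclic groups generated by the double boundaries of those generators for which $s\ge2$ or $j\le3^n$ \cite[Th.2.6]{MRW}.

If $16s3^n-4j\equiv4$ modulo $24$, then either $n=0$, $j=1$ and $s\equiv2$ modulo $3$, or else $n\ge1$ and $j\equiv2$ modulo $3$. In both cases $i=0$. So in these degrees $H^0(M^2)$ is an $\F_3$-vector space with basis the elements $x_n^s/3v_1^j$, $j\le a_n$, of the given degree.

Let $I=(3^i,v_1^j)$ be an invariant ideal. As $v_2$ is invertible on $N/I$, the unit induces a map $H^0(v_2^{-1}\BP_*/I)\to H^0(\cJ/I)$. Composing with the two boundary maps and passing to the colimit over $I$ defines
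\[\Phi\colon H^{0,t}(M^2)\longrightarrow H^{2,t}(\cJ).\]
By naturality, $h(\be_{s3^n/j})=\Phi(x_n^s/3v_1^j)$ whenever $\be_{s3^n/j}$ is defined.

\begin{prop}\label{Phi}
Let $x_n^s/3v_1^j$ be a basis element of degree $24k+4>0$. If $j<a_n$, its image under $\Phi$ is zero. If $j=a_n$, its image is $\pm\partial(\al\Delta^k)$, and either $n=0$ and $k=(2s-1)/3$, or $n\ge2$ and $k=\kappa(n,s)$.
\end{prop}

\begin{proof}
The class $z=\partial_{1^j}(x_n^s)\in H^1(\cJ/3)$ is killed by $v_1^j$, and the image we want is $\partial_0(z)$. By Proposition~\ref{key}, we only need to decide whether $\rho(z)$ vanishes. Since $x_n^s$ is invariant modulo $(3,v_1^{a_n})$, we have
\[\rho(z)=v_1^{a_n-j}\,\partial_{1^{a_n}}(x_n^s)\in H^1(N/3).\]
For $j<a_n$ this is zero by Lemma~\ref{Hone}.

Let $j=a_n$. Then $n\ne1$, as $a_1=3\not\equiv2$ modulo $3$. The reduction of $\rho(z)$ modulo $v_1$ is represented by $(\eta_R(x_n^s)-x_n^s)/v_1^{a_n}$. By (\ref{dx}), this is a unit multiple of
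\[s\,v_2^{s-1}[t_1^3]\quad(n=0),\qquad\qquad s\,v_2^{3^{n-1}(3s-1)}[t_1]\quad(n\ge2).\]
As $3\nmid s$, these classes are nonzero by Lemma~\ref{Hone}. The values of $k$ follow from $24k+4=16s3^n-4a_n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{A}]
For $n\ge2$ we have $a_n>3^n$, so $\be_{s3^n/a_n}$ belongs to the basis of the $2$-line exactly when $s\ge2$. Now apply Proposition~\ref{Phi}.
\end{proof}

\begin{remark}[Comparison with \cite{CD}]
The proof of \cite[Pr.3.34]{CD} uses \cite[Cor.3.21]{CD} to lift the numerator of $\be_{s3^n/j}$ to a class modulo $3$. That corollary is deduced by raising a congruence modulo $(3,v_1^4)$ to the $s$th power and reading the result modulo $(3,v_1^{4s})$. This step is valid when the exponent is a power of $3$, but not in general. The proof above shows that $x_n^s$ does not lift from $H^0(N/(3,v_1^{a_n}))$ to $H^0(N/3)$ for any $n\ge2$ and any $s$ prime to $3$.
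\end{remark}

\subsection{The \texorpdfstring{$E(2)$}{E(2)}-local sphere}
Let $V=\Sph/(3^i,v_1^j)$ be a generalised Moore spectrum. By the localisation theorem \cite[Th.7.5.2]{Rav}, we have $\BP_*L_2V=v_2^{-1}\BP_*V$. A class $w\in\pi_*L_2V$ therefore has a Hurewicz image $e(w)\in H^0(v_2^{-1}\BP_*V)$, which we also regard as an element of $H^0(M^2)$.

\begin{lemma}\label{boundary}
Let $y\in\pi_dL_2\Sph$ be the image of $w$ under projection to the top cell of $V$. Then $h(y)$ has filtration at least $2$. If $d\equiv2$ modulo $4$, its leading term is $\Phi(e(w))$. If in addition $i=1$, the leading term of $h(\partial_{1^j}w)$ is $\partial_{1^j}h(e(w))$.
\end{lemma}

\begin{proof}
The two cofibre sequences defining $V$ are short exact in $\BP$-homology. Hence $\nu$ preserves them, and their synthetic boundary maps raise filtration by one and reduce to the algebraic boundary maps modulo $\tau$. The class $h(w)\in\pi_*(\J^2\otimes V)$ lifts to filtration $0$, so $h(y)$ lifts to filtration $2$.

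For $d\equiv2$ modulo $4$, these lifts and the intermediate one are the canonical lifts. The leading term of $h(w)$ lies in $H^0(\cJ/(3^i,v_1^j))$, which is a subgroup of $N/(3^i,v_1^j)=\BP_*(\TMF\otimes V)$. There it is the $\BP$-Hurewicz image of $\rho h(w)$, namely the image of $e(w)$.
\end{proof}

Let $E$ be height $2$ Morava $E$-theory, so that $L_{K(2)}\TMF\simeq E^{hG_{24}}$. In \cite[Ths.1.6--1.8]{HKM}, Henn--Karamanov--Mahowald compute the $E_2$- and $E_\infty$-pages of the spectral sequence
\begin{equation}\label{hkm}
H^*(\G_2,E_*/3)\Longrightarrow\pi_*L_{K(2)}\Sph/3.
\end{equation}
We need two features of their answer here.
\begin{itemize}
\item For $k=\kappa(n,s)$, there is a $v_1$-power torsion permanent cycle in $H^{1,24k+4}$ which restricts to $\al\Delta^k$ on $G_{24}$. This is their class $\Delta_{2\cdot3^{n-2}(3s-1)}\al(\G_2^1)$.
\item The $E_\infty$-page is bounded in filtration, and it is $v_1$-power torsion in filtrations at least $5$.
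\end{itemize}

\begin{prop}\label{existence}
For $k=\kappa(n,s)$ with $n\ge2$ and $s\ge1$, there are $j\ge1$ and $w\in\pi_{24k+4+4j}L_2\Sph/(3,v_1^j)$ such that
\[\rho\,\partial_{1^j}h(e(w))\ne0\qquad\text{and}\qquad h(\partial_0\partial_{1^j}w)\ueq\partial(\al\Delta^k).\]
\end{prop}

\begin{proof}
Choose $z\in\pi_{24k+3}L_{K(2)}\Sph/3$ detected by the permanent cycle above. A large $v_1$-power multiple of $z$ has filtration greater than $1$, hence at least $5$ by sparseness. By the second feature, $v_1^jz=0$ for some $j$. Thus $z=\partial_{1^j}w$ for a class $w$ in the homotopy of $L_{K(2)}\Sph/(3,v_1^j)\simeq L_2\Sph/(3,v_1^j)$.

The image of $z$ in $\pi_*L_{K(2)}\TMF/3$ is detected by $\al\Delta^k$. This class has filtration $1$ and cannot be hit by a differential, so the image is nonzero. Hence $\rho h(\partial_{1^j}w)\ne0$ in $\pi_{24k+3}\TMF/3$. By Lemmas~\ref{leading} and~\ref{boundary}, its leading term $\rho\,\partial_{1^j}h(e(w))$ is nonzero. Proposition~\ref{key} then gives $\Phi(e(w))\ueq\partial(\al\Delta^k)$, and the same two lemmas finish the proof.
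\end{proof}

\begin{proof}[Proof of Theorem~\ref{B}]
Let $y\in\pi_dL_2\Sph$. For $d>0$, the $\al$-family surjects onto $\pi_dL_1\Sph$, and this group is zero when $d$ is even. After subtracting a class from $\pi_d\Sph$ when $d$ is odd, we may assume that $y$ lifts to the fibre of $L_2\Sph\to L_1\Sph$. This fibre is a filtered colimit of shifts of the spectra $L_2\Sph/(3^i,v_1^j)$, mapping to $L_2\Sph$ by projection to the top cell \cite[Pr.7.10]{HSt}. So Lemma~\ref{boundary} applies to $y$.

In case (1), $h(y)$ has filtration at least $2$. Every such class comes from $\pi_d\Sph$, by the detection results \cite[Pr.3.4 \& Cor.3.30]{CD} and \cite[Th.1.1]{Wan}. These do not depend on \cite[Cor.3.21 or Pr.3.34]{CD}.

In case (2), $k$ is even, whereas $(2s-1)/3$ is odd. By Proposition~\ref{Phi}, the leading term of $h(y)$ vanishes unless $k=\kappa(n,s)$ for some $n$ and $s$. In that situation $h(y)=0$ by Lemma~\ref{leading}. The converse is Proposition~\ref{existence}.
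\end{proof}

\subsection{The sphere}
\begin{proof}[Proof of Theorem~\ref{C}]
By \cite[Pr.2.16]{CD}, we may replace $\j^2$ by $\J^2$. The leading terms of elements of $\pi_d\Sph$ are exactly the permanent cycles in $H^{2,d+2}(\BP_*)$. Part (1) therefore follows from Theorem~\ref{A} and Lemma~\ref{leading}.

For part (2), fix $n$. Take $w$ and $V=\Sph/(3,v_1^j)$ from Proposition~\ref{existence}, with $s=1$. By the periodicity theorem \cite{HS}, $V$ has a self-map $v$ which induces multiplication by some $v_2^r$ on $\BP_*V$. After iterating $v$, we may assume that $3^{n+1}\mid r$ and that $v_2^r$ is invariant modulo $(3,v_1^{j+1})$.

By hypothesis, $w$ lifts to the telescope of $v$. So for all large $l$, the class $v^lw$ is the image of some $w_l\in\pi_*V$, and $e(w_l)=v_2^{lr}e(w)$. The invariance of $v_2^r$ gives
\[\rho\,\partial_{1^j}h(e(w_l))\equiv v_2^{lr}\,\rho\,\partial_{1^j}h(e(w))\quad\text{in }H^1(N/(3,v_1)).\]
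The right-hand side is nonzero, because $H^1(N/3)$ injects into this group and $v_2$ is invertible. By Proposition~\ref{key} and Lemmas~\ref{leading} and~\ref{boundary}, the class $\partial_0\partial_{1^j}w_l\in\pi_*\Sph$ has nonzero image in $\J^2$. It lies in degree $24\kappa(n,1+lr/3^n)+2$.
\end{proof}

What remains of the problem of computing the Hurewicz image is the following.

\begin{question}
For which $n,s\ge2$ does $\be_{s3^n/a_n}$ survive in the Adams--Novikov spectral sequence for $\Sph$, possibly after adding other basis elements of the same degree? In particular, what happens for $\be_{18/11}$?
\end{question}

\section{Nonvanishing results in the stable stems}\label{sec:products}

The group $\pi_d\J^2$ is zero for $d\equiv49$ modulo $72$, so the products of Theorem~\ref{D} are not detected by $\J^2$. They are, however, visible in $\J^2_\BP$.

\begin{proof}[Proof of Theorem~\ref{D}(1)]
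Replace every factor by its canonical lift. By \cite[Th.6.5]{BS}, we have $\rho h(b_i)\ueq\be\Delta^{3m_i}$ for some $m_i\ge0$. By assumption, $h(\xi)\ueq\partial(\be\Delta^{3m})$. By Theorem~\ref{A} and Lemma~\ref{leading}, $h(\be_{2+9t})\ueq\partial(\al\Delta^{1+6t})$. The extension $\al\cdot\al\Delta\ueq\be^3$ then gives
\[h(\al_1\be_{2+9t})\ueq\tau^4\,\partial(\be^3\Delta^{6t}),\]
since the two sides are canonical lifts of the same homotopy class. The map $\partial$ is linear over $\J^2_\BP$. So, after multiplying the first product by $\tau^7$ and the second by $\tau^3$, we obtain a lift $\widetilde\mu\in\pi_{d,4}\one$ of $\mu$ with
\[h(\widetilde\mu)\ueq\tau^7\lambda,\qquad \lambda=\partial(\be^5\Delta^{3l})\in\pi_{d,11}\J^2_\BP\]
for some $l$.

The class $\lambda$ is nonzero modulo $\tau$. Moreover, $\pi_{d+1,f}\J^2_\BP/\tau=0$ for $3\le f\le9$. Indeed, only $f=6$ gives an internal degree divisible by $4$, and that group vanishes by (\ref{sparse}) since $d+7\equiv8$ modulo $24$. By (\ref{tau}), $\tau$ is injective on $\pi_{d,f}\J^2_\BP$ for $5\le f\le11$. Hence $h(\widetilde\mu)\ne0$.

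Suppose that $\mu=0$. Then its canonical lift $\tau\widetilde\mu$ is zero. By (\ref{tau}), $\widetilde\mu$ is the image of some $\sigma\in H^{2,d+3}(\BP_*)$, and $h(\widetilde\mu)$ is the image of $h(\sigma)$. But $d+1=24k+2$ with $k\equiv2$ modulo $6$. Such a $k$ is neither odd nor of the form $\kappa(n,s)$, so $h(\sigma)=0$ by Theorem~\ref{A}. This is a contradiction.
\end{proof}

For the vanishing statements we use two more entries of the description of the $E_\infty$-page of (\ref{hkm}) in \cite[Th.1.8]{HKM}. In filtrations at least $6$, this page is zero in stems congruent to $60$ modulo $72$. In the same filtrations and in stem $122+144m$, it is a single copy of $\F_3$, generated by $\be^4[\Delta_k\be]$ with $k=6m+3$. Here $[\Delta_k\be]$ is a class in the summand $H^2(\G_2^1,E_*/3)$, coming from the decomposition $\G_2=\G_2^1\times\Z_3$, and it restricts to $\be\Delta^k$ on $G_{24}$.

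\begin{proof}[Proof of Theorem~\ref{D}(2) and (3)]
Write $b_1=\partial_0(b_1')$ with $b_1'\in\pi_*\Sph/3$. The class $b_1'$ has filtration at least $1$, as its degree is odd. Replacing $b_1$ by $b_1'$ in the product gives $\mu'\in\pi_{d+1}\Sph/3$ of filtration at least $6$, with $\partial_0(\mu')\ueq\mu$. The class $\mu'b_5$ lies in a stem congruent to $60$ modulo $72$, so it vanishes $K(2)$-locally. This proves (3).

For (2), let $d+1=122+144m$. We claim that $\be^4[\Delta_k\be]$ detects, up to sign, the reduction of $\be_1^4\be_{6+9m/3}$. Given this, $\mu'$ is $K(2)$-locally a multiple of a class in the image of $q_0$, and so $\partial_0(\mu')=0$.

The reduction of $\be_{6+9m/3}$ is represented by $q_0\partial_0\partial_{1^3}(v_2^{6+9m})$, in internal degree $t=84+144m$. The central $\Z_3$ acts trivially on $E_*/3$. It also acts trivially on $E_t/9$, since $6\mid t$. All of these boundary maps may therefore be computed for the quotient group $\G_2^1$, and our class lies in the summand $H^{2,t}(\G_2^1,E_*/3)$.

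By \cite[Th.1.6]{HKM}, this summand is spanned by $[\Delta_k\be]$ and by classes $v_1^i\overline b_l$ of internal degree $4i+8l$. As $t\equiv4$ modulo $8$, the exponent $i$ is odd. The classes $v_1^i\overline b_l$ with $i\ge1$ are killed by $\be$, and they restrict to zero on $G_{24}$. Our class restricts to $\pm\be\Delta^k$ by \cite[Th.6.5]{BS}, so its coefficient on $[\Delta_k\be]$ is nonzero. Multiplying by $\be^4$ proves the claim.
\end{proof}

\begin{remark}[Triple products]
The nonvanishing of the products $\be_{5+9w}b_1b_2$ in \cite[Cor.4.3]{CD} is deduced there from \cite[Pr.3.34]{CD}. It remains true. By Theorem~\ref{A}, the $E_2$-class of such a product maps to a nonzero class $\partial(\al\be^2\Delta^{3l})\in H^6(\cJ)$. In the sphere, a class in filtration $6$ can only be hit from the $1$-line, and the $1$-line consists of permanent cycles.
\end{remark}

\end{document}
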